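\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{The Degree of Regularity of Generic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine the order of the degree of regularity of a generic overdetermined polynomial system. For fixed \(d\) and \(n\le m\le n^d\), the ideal of \(m\) general complex forms of degree \(d\) in \(n\) variables first contains all forms in degree \(\Theta(n(n/m)^{1/(d-1)})\). Fr\"oberg's conjectured Hilbert function is correct on an initial range of degrees of the same order. For \(\alpha n\) quadrics this range is linear in \(n\).

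The same holds for powers of general linear forms, as Iarrobino conjectured, and hence for interpolation at fat points. The proof turns the absence of syzygies into an estimate on angles between subspaces. We obtain that estimate from trace moments of one Bernoulli mask, adapting Hariri's argument for matrix completion.

When the degree of regularity is \(o(\sqrt n)\), an algebraic argument also gives the sharp constant. In particular, for each fixed \(d\), Fr\"oberg's conjecture holds in all degrees for a \(1-o(1)\) fraction of the values \(m\le\binom{n+d-1}{d}\).
\end{abstract}

\section{General forms and their syzygies}
Fix forms \(f_1,\ldots,f_m\) of degrees \(d_1,\ldots,d_m\) in \(R=\C[x_1,\ldots,x_n]\), and put \(A=R/(f_1,\ldots,f_m)\). We call the forms \emph{regular through degree \(t\)} if, for every \(a\), multiplication by \(f_a\) on \(R/(f_1,\ldots,f_{a-1})\) is injective into each degree at most \(t\). In that case \(\dim A_k=\chi_k\) for \(k\le t\), where
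\[
 \sum_{k\ge0}\chi_kz^k=\frac{\prod_{a=1}^m(1-z^{d_a})}{(1-z)^n}.
\]
Fr\"oberg conjectured that general forms have \(\dim A_k=\chi_k\) before the first nonpositive coefficient, and \(A_k=0\) from there on \cite{froberg}. Here \emph{general} means that the coefficients lie in a suitable nonempty Zariski-open set. The \emph{degree of regularity} \(D\) is the least \(k\) with \(A_k=0\).

\begin{theorem}\label{thm:main}
For every \(d\ge2\) there is \(c>0\) with the following property. Suppose that \(2\le d_a\le d\) for all \(a\), and that the positive integer \(t\) satisfies
\begin{equation}\label{eq:hyp}
 t\le cn,\qquad \sum_{a=1}^m (t/n)^{d_a-1}\le cn .
\end{equation}
Then general forms of degrees \(d_1,\ldots,d_m\) are regular through degree \(t\). So are the powers \(\ell_1^{d_1},\ldots,\ell_m^{d_m}\) of general linear forms. In both cases \(\dim A_k=\chi_k>0\) for all \(k\le t\).
\end{theorem}

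For equal degrees, this range is within a constant factor of the whole quotient.

\begin{corollary}\label{cor:order}
Let \(n\le m\le n^d\). For \(m\) general forms of degree \(d\), or \(d\)-th powers of \(m\) general linear forms,
\[
 c\,n(n/m)^{1/(d-1)}\ \le\ D\ \le\ 4d\,n(n/m)^{1/(d-1)} .
\]
\end{corollary}

Special forms can only have a larger quotient, so the lower bound holds for every ideal with \(m\) generators of degree \(d\). By the duality of Emsalem and Iarrobino \cite{ei}, Theorem~\ref{thm:main} also solves an interpolation problem. Under \eqref{eq:hyp} and with \(d_a\le t\), the forms of degree \(t\) that vanish to orders \(t-d_a+1\) at \(m\) general points of \(\mathbb P^{n-1}\) form a space of dimension exactly \(\chi_t\).

With many forms we can locate the transition. For \(t\ge d\), let \(p_t\) be the least positive zero of
\[
 Z_t(p)=\sum_{0\le j\le t/d}\frac{t!}{j!\,d!^{\,j}\,(t-dj)!}\,(-p)^j .
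\]
Lemma~\ref{lem:roots} shows that \(1=p_d>p_{d+1}>\cdots\) and \(p_t\sim\gamma t^{1-d}\), where \(\gamma=(d-1)!\,(d-1)^{d-1}/d^d\).

\begin{theorem}\label{thm:sharp}
For every \(d\ge2\) and \(0<\varepsilon<1\) there is \(C\) such that the following holds for all \(t\ge d\). Take \(m\) general forms of degree \(d\), and put \(\rho=d!\,m/n^d\).
\begin{enumerate}
\item[\rm(i)] If \(n\ge Ct^2\) and \(\rho\le(1-\varepsilon)p_t\), the forms are regular through degree \(t\), and \(A_t\ne0\).
\item[\rm(ii)] If \(n\ge Ct\) and \(\rho\ge(1+\varepsilon)p_t\), then \(A_t=0\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:almost}
Fix \(d\ge2\) and a compact set \(P\subset(0,1)\) containing none of the \(p_t\). For all large \(n\), Fr\"oberg's conjecture holds in every degree for \(m\) forms of degree \(d\) whenever \(d!\,m/n^d\in P\). Hence it holds for a \(1-o(1)\) fraction of the integers \(1\le m\le\binom{n+d-1}{d}\).
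\end{corollary}

For quadrics, Theorem~\ref{thm:sharp} gives \(D\sim n^2/(8m)\) when \(n^{3/2}\ll m\ll n^2\). We do not prove the full conjecture. A narrow window around the transition remains open in Theorem~\ref{thm:sharp}, and for \(D\) of order \(\sqrt n\) or more we reach only a constant fraction of the degrees. We work in characteristic zero throughout.

\paragraph{Earlier work.}
The conjecture is classical for \(m\le n\). It is due to Stanley for \(m=n+1\) \cite{stanley}, to Fr\"oberg for \(n=2\) \cite{froberg}, and to Anick for \(n=3\) \cite{anick}. For many forms of equal degree in many variables, the results known to us concern the degrees below \(2d\), before the first Koszul syzygy appears. Hochster and Laksov settled degree \(d+1\) \cite{hl}, and Aubry treated further low degrees when \(d\) is large \cite{aubry}. Nenashev proved the conjecture when the forms are numerous enough to fill one of these degrees with room to spare \cite{nenashev}. Boij, Dannetun and Lundqvist reached degree \(d+2\) for \(d>2\), and degree \(2d-1\) for large \(n\) \cite{bdl}. Iarrobino extended the conjecture to powers of linear forms, with a list of exceptions \cite{iarrobino}. For powers, degree \(d+1\) is the Alexander--Hirschowitz theorem \cite{ah}.

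Estimates for the cost of Gr\"obner basis algorithms on overdetermined systems assume the conjecture. Under that assumption Bardet, Faug\`ere, Salvy and Yang found \(D\sim(\alpha-\frac12-\sqrt{\alpha(\alpha-1)})\,n\) for \(\alpha n\) quadrics \cite{bfsy}. Fr\"oberg's own inequality is lexicographic and does not bound \(D\) from below. Comparing \(m\dim R_{t-d}\) with \(\dim R_t\) gives a lower bound of order \(nm^{-1/d}\), which is \(\sqrt n\) in this example. Corollary~\ref{cor:order} gives the predicted linear order. Hsieh and Kothari obtained the upper side of a similar tradeoff for sum-of-squares refutations of random systems, with evidence for the lower side \cite{hk}.

Our main tool comes from Hariri's proof of the optimal sampling rate for matrix completion \cite[Appendices~A and~B]{hariri}. He keeps one Bernoulli mask in every factor of a long trace. Following Albar, Junge and Zhao \cite{ajz}, he gives each repeated label an auxiliary coordinate, which is filled at its first visit and emptied at its last. Bessel's inequality then bounds the product however the visits interleave. Truncated Fock spaces are used for related moment bounds in \cite{bkm,bknpw}.

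The difficulty here is the size of \(R_t\). A norm bound needs a trace of order \(s\approx t\log(n/t)\). Summing Hariri's estimate over the patterns of repetition requires the summands to have norm \(O(1/s)\), while ours are projections. We therefore place all patterns on the same auxiliary space. At most \(2s\) labels are filled at any time, and any \(2s\) of our subspaces are nearly orthogonal. Choosing among the filled labels then costs a constant in place of a factor \(s\).

Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from an angle estimate. Section~\ref{sec:trace} proves the trace bounds, and Appendix~\ref{app:angle} chooses their parameters. Appendix~\ref{app:sharp} proves Theorem~\ref{thm:sharp} and Corollary~\ref{cor:almost}. That appendix is algebraic, and it builds on the proof by He, Li, Sun and Zhang that Shearer's bound is tight for the quantum local lemma \cite{hlsz}.

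\section{Reduction to an angle estimate}\label{sec:reduction}

Let \(H_j\) be the Koszul homology of \(f_1,\ldots,f_m\), and \(H_j'\) that of \(f_1,\ldots,f_{m-1}\). The module \(H_1\) consists of the syzygies \(\sum_af_ag_a=0\) modulo those generated by \(f_bf_a-f_af_b=0\). There is an exact sequence
\[
 H_j'(-d_m)\xrightarrow{\ f_m\ }H_j'\longrightarrow H_j\longrightarrow H_{j-1}'(-d_m)\xrightarrow{\ f_m\ }H_{j-1}' .
\]
If \(H_1\) vanishes in degrees at most \(t\), then \(f_m\) maps onto \(H_1'\) in those degrees. Induction on the degree shows that \(H_1'\) vanishes there too, and the sequence shows that \(f_m\) is injective on \(H_0'\) into those degrees. The converse follows from the same sequence. Thus regularity through degree \(t\) is equivalent to the vanishing of \(H_1\) in degrees at most \(t\). In particular it is independent of the order of the forms and passes to subfamilies.

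Ranks are semicontinuous, so the vanishing of a given \(H_j\) in a given degree is a Zariski-open condition. This includes \(H_0=A\). It therefore suffices to find one example for each degree.

Give \(R\) the inner product in which the monomials are orthogonal and \(\norm{x^\beta}^2=\beta!\). It is invariant under unitary changes of variables, and the adjoint of multiplication by \(x_i\) is \(\partial_i\). Up to a scale factor, \(R_k\) is the subspace \(\Sym^kR_1\) of \(R_1^{\otimes k}\). We identify a form with the operator that multiplies by it. Linear forms then satisfy \([\ell^*,\ell']=\langle\ell,\ell'\rangle\).

For subspaces \(E_a\) of a Hilbert space, with orthogonal projections \(P_a\), let \(G\) be the block matrix with entries \(P_aP_b\) for \(a\ne b\) and zero diagonal. We call \(\norm G\) the \emph{overlap} of the family. It is the least constant such that
\begin{equation}\label{eq:overlap}
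 \Bigl|\sum_{a\ne b}\langle v_a,v_b\rangle\Bigr|\le\norm G\sum_a\norm{v_a}^2
 \qquad(v_a\in E_a).
\end{equation}
Fix \(t\) and discard the forms with \(d_a>t\), which play no part in degree \(t\). For unit linear forms \(\ell_a\) and \(1\le j\le\min(d,t)\), put
\[
 E_{aj}=\ell_a^{\otimes j}\otimes\ell_a^{d_a-j}R_{t-d_a}
 \ \subset\ \mathcal H_j=\Sym^jR_1\otimes R_{t-j},
\]
with \(E_{aj}=0\) when \(j>d_a\).

\begin{theorem}[Nearly orthogonal subspaces]\label{thm:angle}
If \eqref{eq:hyp} holds with \(c=c(d)\) small enough, there are unit linear forms \(\ell_1,\ldots,\ell_m\) such that, for every \(j\), the family \((E_{aj})_a\) has overlap at most \(2^{-d}\).
\end{theorem}

The proof is completed in Appendix~\ref{app:angle}. To use it we need an identity of Bochner--Kodaira type.

\begin{lemma}[Small overlap excludes syzygies]\label{lem:bochner}
If every family \((E_{aj})_a\) has overlap at most \(2^{-d}\), then the powers \(f_a=\ell_a^{d_a}\) have \(H_1=0\) in degree \(t\).
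\end{lemma}
\begin{proof}
Let \(g_a\in R_{t-d_a}\) satisfy \(\sum_af_ag_a=0\), and suppose that \((g_a)\) is orthogonal to the Koszul syzygies. We show that it is zero. Orthogonality means that \(f_b^*g_a=f_a^*g_b\) for all \(a,b\). With \(K_{ab}=[f_a^*,f_b]\), we get
\begin{equation}\label{eq:bochner}
 0=\Bigl\|\sum_af_ag_a\Bigr\|^2
  =\sum_{a,b}\langle g_a,K_{ab}g_b\rangle+\sum_{a,b}\langle f_b^*g_a,f_a^*g_b\rangle
  \ge\sum_{a,b}\langle g_a,K_{ab}g_b\rangle .
\end{equation}
The commutation relation gives \(\exp(y\ell_b)\exp(w\ell_a^*)=\exp(-yw\langle\ell_a,\ell_b\rangle)\exp(w\ell_a^*)\exp(y\ell_b)\) as formal series in \(y,w\). Comparing coefficients of \(y^{d_b}w^{d_a}\) yields
\[
 K_{ab}=\sum_{j\ge1}(-1)^{j-1}T_{aj}^*T_{bj},\qquad
 T_{aj}g=\sqrt{j!}\binom{d_a}{j}\,\ell_a^{\otimes j}\otimes\ell_a^{d_a-j}g .
\]
For example, squares have \(K_{ab}=4\langle\ell_a,\ell_b\rangle\ell_a^*\ell_b-2\langle\ell_a,\ell_b\rangle^2\). The vector \(T_{aj}g_a\) lies in \(E_{aj}\), so \eqref{eq:overlap} controls the terms with \(a\ne b\).

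For the diagonal terms write \(h=d_a\) and choose coordinates with \(\ell_a=x_1\). Both \(K_{aa}\) and \(T_{aj}^*T_{aj}\) act diagonally on monomials. On a monomial of degree \(\nu\) in \(x_1\), the first has eigenvalue
\[
 h!\left[\binom{\nu+h}{h}-\binom{\nu}{h}\right]
 \ge h!\binom{\nu+h-1}{h-1}\ge h!\binom{\nu+h-j}{h-j}\qquad(1\le j\le h).
\]
The second has eigenvalue \(\binom hj\,h!\binom{\nu+h-j}{h-j}\). Hence \(K_{aa}\succ0\) and \(\sum_jT_{aj}^*T_{aj}\preceq(2^d-1)K_{aa}\). It follows that
\[
 \sum_{a,b}\langle g_a,K_{ab}g_b\rangle
 \ge\sum_a\langle g_a,K_{aa}g_a\rangle-2^{-d}\sum_{a,j}\norm{T_{aj}g_a}^2
 \ge2^{-d}\sum_a\langle g_a,K_{aa}g_a\rangle .
\]
Together with \eqref{eq:bochner}, this forces every \(g_a\) to vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:angle}]
Condition \eqref{eq:hyp} persists when \(t\) is lowered. Lemma~\ref{lem:bochner} therefore supplies an example with \(H_1=0\) in each degree up to \(t\). Openness gives regularity for general powers and for general forms. After dividing \(c\) by \(2^d\), we may apply this conclusion in the first \(n-1\) variables. The resulting forms remain regular through degree \(t\) in \(R\), and \(x_n^k\) is nonzero in their quotient. Thus \(\chi_k>0\) for \(k\le t\).
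\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
We may assume \(c\le1\). Every positive integer \(t\le cn(n/m)^{1/(d-1)}\) satisfies \eqref{eq:hyp}, which gives the lower bound. For the upper bound put \(k=\lfloor(m/n)^{1/(d-1)}\rfloor\), so that \(1\le k\le n\). Split the variables into \(\lceil n/k\rceil\) groups of size at most \(k\). In each group choose powers of linear forms spanning all forms of degree \(d\). This uses at most \(nk^{d-1}\le m\) powers. Any monomial of degree \(d\lceil n/k\rceil\) has degree at least \(d\) in some group, so it lies in the ideal. Finally, \(\lceil n/k\rceil\le4n(n/m)^{1/(d-1)}\).
\end{proof}

\section{Keeping every repetition in one trace}\label{sec:trace}

We will choose the \(\ell_a\) by applying a mask to a larger random family. This section first treats the mask, with the family fixed. It then records the two properties of the subspaces \(E_{aj}\) that we need.

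\subsection{One coordinate for each label}

Let \(\delta_1,\ldots,\delta_M\) be independent Bernoulli variables of mean \(p\in(0,1)\), and put \(\xi_a=(\delta_a-p)/\sqrt{p(1-p)}\). The products \(\xi_S=\prod_{a\in S}\xi_a\) form an orthonormal basis of the space \(\mathcal F\) of functions of the mask. We say that label \(a\) is \emph{filled} in \(\xi_S\) if \(a\in S\), and \emph{empty} otherwise. On the coordinate of \(a\), with the empty state first, multiplication by \(\delta_a\) has matrix
\begin{equation}\label{eq:delta}
 \begin{pmatrix}p&\sqrt{p(1-p)}\\ \sqrt{p(1-p)}&1-p\end{pmatrix}.
\end{equation}
Its off-diagonal entries fill and empty the coordinate, as the first and last visits do in \cite[Lemma~A.1]{hariri}.

Let \(X\) be a Hermitian matrix on a space \(\mathcal K\), whose entries are polynomials of degree at most two in the \(\delta_a\). It acts on \(\mathcal K\otimes\mathcal F\) by multiplication, and we call this operator \(\mathbf X\). Let \(\Pi\) project onto the span of the \(\xi_S\) with \(|S|\le2s\). Each factor of \(X\) fills at most two labels. Summing over an orthonormal basis of \(\mathcal K\) therefore gives
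\[
 \E\tr X^{2s}=\sum_v\norm{\mathbf X^s(v\otimes\xi_\varnothing)}^2
 =\sum_v\norm{(\Pi\mathbf X\Pi)^s(v\otimes\xi_\varnothing)}^2
 \le\dim\mathcal K\cdot\norm{\Pi\mathbf X\Pi}^{2s}.
\]
Consequently
\begin{equation}\label{eq:moment}
 \E\norm X\le2\norm{\Pi\mathbf X\Pi}\qquad\text{whenever }\dim\mathcal K\le4^s .
\end{equation}

\begin{lemma}[From small subfamilies to a random subfamily]\label{lem:mask}
Let \(P_1,\ldots,P_M\) project onto subspaces of \(\mathcal H\), and let \(M\dim\mathcal H\le4^s\). Suppose that any \(2s\) or fewer of the subspaces have overlap at most \(\epsilon\le1\). Put \(\Lambda=\norm{\sum_aP_a}\).
\begin{enumerate}
\item[\rm(i)] For independent fair signs \(\eta_a\), we have \(\E\norm{\sum_a\eta_aP_a}\le6\sqrt\Lambda\).
\item[\rm(ii)] Keep each subspace independently with probability \(p\). The expected overlap of those kept is at most \(2\epsilon+4\sqrt p\,(1+\Lambda)\).
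\end{enumerate}
\end{lemma}
\begin{proof}
For (i) use the mask of mean \(1/2\), so that \(\eta_a=\xi_a\). Multiplication by \(\eta_a\) exchanges the empty and filled states of \(a\). Thus \(\mathbf X=\mathbf C+\mathbf C^*\), where \(\mathbf C\) fills one label \(a\) and applies \(P_a\). For \(\Psi=\sum_S\Psi_S\otimes\xi_S\), inequality \eqref{eq:overlap} gives
\[
 \norm{\Pi\mathbf C\Psi}^2
 =\sum_{|S|\le2s}\Bigl\|\sum_{a\in S}P_a\Psi_{S\setminus a}\Bigr\|^2
 \le(1+\epsilon)\sum_{S'}\sum_{a\notin S'}\norm{P_a\Psi_{S'}}^2
 \le2\Lambda\norm\Psi^2 .
\]
The first inequality uses the near orthogonality of the filled labels, and the second is Bessel's inequality with bound \(\Lambda\). Hence \(\norm{\Pi\mathbf X\Pi}\le2\sqrt{2\Lambda}\), and \eqref{eq:moment} proves (i).

For (ii), let \(G\) be the block matrix of the whole family, acting on \(\mathcal K=\C^M\otimes\mathcal H\). Adding the diagonal blocks \(P_a\) gives the Gram matrix of the row \((P_1,\ldots,P_M)\), which has norm \(\Lambda\). So \(\norm G\le1+\Lambda\). The overlap of the kept subspaces is the norm of \(X=(\delta_aG_{ab}\delta_b)\).

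We have \(\mathbf X=\mathbf BG\mathbf B\), where the block diagonal projection \(\mathbf B\) multiplies block \(a\) by \(\delta_a\). Let \(\mathbf N\) be the block diagonal projection that keeps block \(a\) when label \(a\) is filled. Subtracting \(\operatorname{diag}(0,1)\) from \eqref{eq:delta} leaves a matrix with eigenvalues \(\pm\sqrt p\). Hence \(\norm{\mathbf B-\mathbf N}=\sqrt p\), and
\[
 \norm{\mathbf BG\mathbf B-\mathbf NG\mathbf N}\le2\sqrt p\,\norm G .
\]
On \(\mathcal K\otimes\xi_S\), the operator \(\mathbf NG\mathbf N\) is the block matrix of the subfamily \(S\). Its compression by \(\Pi\) therefore has norm at most \(\epsilon\). Now apply \eqref{eq:moment}.
\end{proof}

\subsection{The subspaces attached to a power}

\begin{lemma}[Small mean and small local overlap]\label{lem:inputs}
Let \(P_{aj}\) project onto \(E_{aj}\).
\begin{enumerate}
\item[\rm(i)] If \(\ell_a\) is uniform on the unit sphere of \(R_1\), then \(\norm{\E P_{aj}}\le d!\,n^{-1}(t/n)^{d_a-1}\).
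\item[\rm(ii)] The overlap of \((E_{aj})_{a\in S}\) is at most \(\norm{\Gamma_S-I}\), where \(\Gamma_S\) is the Gram matrix of \((\ell_a)_{a\in S}\).
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume \(j\le d_a\). Put \(k=d_a-j\), and let \(Q\) project \(R_1\) onto \(\C\ell_a\). On \(R_1^{\otimes(t-j)}\) form the sum of the \(\binom{t-j}{k}\) operators that apply \(Q\) to \(k\) of the factors. In coordinates with \(\ell_a=x_1\), this sum multiplies a monomial of degree \(\nu\) in \(x_1\) by \(\binom\nu k\). So on \(R_{t-j}\) it dominates the projection onto the multiples of \(\ell_a^k\).

It follows that \(P_{aj}\) is dominated on \(\mathcal H_j\subset R_1^{\otimes t}\) by a sum of at most \(t^{d_a-1}\) operators, each applying \(Q\) to \(d_a\) factors. By Schur's lemma, \(\E Q^{\otimes d_a}\) is the projection onto \(\Sym^{d_a}R_1\) divided by its rank. Its norm is at most \(d!/n^{d_a}\). This proves (i).

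For (ii), split off the first tensor factor. Each \(v_a\in E_{aj}\) has the form \(\ell_a\otimes w_a\), with \(\norm{w_a}=\norm{v_a}\). The sum in \eqref{eq:overlap} is then the quadratic form of \((\Gamma_S-I)\otimes I\) at \((w_a)\).
\end{proof}

The two bounds in \eqref{eq:hyp} have separate roles. The second makes the sum of the means small. The first leaves room in \(\C^n\) for \(2s\) nearly orthogonal linear forms.

\appendix
\section{From the trace bounds to the angle estimate}\label{app:angle}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
We may assume that at least one form has \(d_a\le t\). Set
\[
 \epsilon=\frac{2^{-d}}{16d},\qquad p=(\epsilon/300)^2,\qquad L=\lceil16d/p\rceil .
\]
Make \(L\) copies of each index \(a\), with the same degree, and give the \(M=Lm\) copies independent uniform unit linear forms. The positive constants \(C_1,\ldots,C_4,c_1\) below depend only on \(d\).

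\emph{The trace order.} Put \(x=t/n\) and \(y=\log(1/x)\), and take \(c\) small enough that \(y\ge1\). Condition \eqref{eq:hyp} gives \(m\le tx^{-d}\). Also \(\dim\mathcal H_j\le\binom{n+t}{t}^2\le(6/x)^{2t}\). We can therefore choose \(C_1\ge1\) so that \(s=\lceil C_1ty\rceil\) satisfies \(M\dim\mathcal H_j\le4^s\) for all \(j\).

\emph{Small subfamilies.} Let \(\mathcal B\) be the event that \(\norm{\Gamma_S-I}>\epsilon\) for some set \(S\) of at most \(2s\) copies. A fixed \(S\) fails with probability at most \(C_2^s\exp(-c_1n)\). Indeed, the linear forms are the normalized columns of a complex Gaussian matrix with entries of variance \(1/n\). A \(1/4\)-net of the unit sphere of \(\C^S\) and the chi-square tail bound put the Gram matrix of these columns within \(\epsilon/4\) of \(I\), outside an event of that probability. Normalizing the columns multiplies the error by at most four.

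Since \(M/s\le Lx^{-d}\), the number of sets \(S\) is at most \((3(M+2s)/(2s))^{2s}\le\exp(C_3ty^2)\). Hence
\begin{equation}\label{eq:bad}
 2M\,\Prob(\mathcal B)\le\exp\bigl(n(C_4xy^2-c_1)\bigr)\le1 ,
\end{equation}
where the last inequality holds for small \(c\) because \(xy^2\to0\) as \(x\to0\). Outside \(\mathcal B\), Lemma~\ref{lem:inputs}(ii) verifies the hypothesis of Lemma~\ref{lem:mask} for every \(j\).

\emph{The Bessel bound.} Fix \(j\) and let \(\Lambda=\norm{\sum P_{aj}}\), summed over all copies. Lemma~\ref{lem:inputs}(i) and \eqref{eq:hyp} give \(\norm{\sum\E P_{aj}}\le L\,d!\,c\le1\) for small \(c\). We symmetrize as in Rudelson's sampling theorem \cite{rudelson}. Using Lemma~\ref{lem:mask}(i) outside \(\mathcal B\) and the trivial bound \(M\) on \(\mathcal B\), we obtain
\[
 \E\Lambda\le1+2\,\E\Bigl\|\sum\eta_aP_{aj}\Bigr\|
 \le1+12\sqrt{\E\Lambda}+2M\,\Prob(\mathcal B)\le2+12\sqrt{\E\Lambda}.
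\]
Thus \(\E\Lambda\le149\).

\emph{The mask.} Keep each copy independently with probability \(p\), using the same mask for all \(j\). Let \(\omega_j\) be the overlap of the kept subspaces in \(\mathcal H_j\). Lemma~\ref{lem:mask}(ii) gives
\[
 \E[\omega_j\mathbf 1_{\mathcal B^c}]\le2\epsilon+600\sqrt p=4\epsilon=\frac{2^{-d}}{4d}.
\]
By Markov's inequality, the probability that \(\mathcal B\) fails to occur and some \(\omega_j\) exceeds \(2^{-d}\) is at most \(1/4\). By \eqref{eq:bad}, also \(\Prob(\mathcal B)\le1/4\).

If \(m_h\ge1\) forms of degree \(h\) are required, the number kept is binomial with mean at least \(16dm_h\). Chebyshev's inequality shows that it is less than \(m_h\) with probability at most \(1/(4d)\). So with probability at least \(1/4\), all the \(\omega_j\) are at most \(2^{-d}\) and enough forms of every degree are kept. Discarding the surplus cannot increase an overlap.
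\end{proof}

\section{The sharp threshold for many forms}\label{app:sharp}

A tensor product lets us impose independent constraints on different sets of factors. In a symmetric power the same forms constrain all the factors. We first solve the tensor problem, and then use polynomial interpolation to make one family of forms act as many independent families.

\subsection{The numbers \texorpdfstring{\(p_t\)}{pt}}

The polynomial \(Z_k(p)\) sums \((-p)^j\) over all sets of \(j\) disjoint \(d\)-subsets of a \(k\)-set. It is Shearer's polynomial \cite{shearer} for these subsets. We have \(Z_k=1\) for \(k<d\). Separating the terms that cover one given element gives \(Z_k=Z_{k-1}-p\binom{k-1}{d-1}Z_{k-d}\). Thus the ratios \(\kappa_k=Z_k/Z_{k-1}\) equal one for \(k<d\), and
\begin{equation}\label{eq:kappa}
 \kappa_k=1-\frac{p\binom{k-1}{d-1}}{\kappa_{k-1}\cdots\kappa_{k-d+1}}\qquad(k\ge d).
\end{equation}

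\begin{lemma}\label{lem:roots}
The zeros \(p_t\) exist and decrease strictly from \(p_d=1\). Moreover \(p_t\ge\gamma t^{1-d}\) and \(p_t\sim\gamma t^{1-d}\).
\end{lemma}
\begin{proof}
We have \(Z_d=1-p\). For \(t>d\), induction gives \(Z_{t-d}(p_{t-1})>0\), so the recurrence gives \(Z_t(p_{t-1})<0\). Hence \(0<p_t<p_{t-1}\). In particular, \(\kappa_1,\ldots,\kappa_t\) are positive when \(0\le p<p_t\).

Put \(\lambda=(d-1)^{d-1}/d^d\), the maximum of \(\kappa^{d-1}(1-\kappa)\) on \([0,1]\). If \(p\binom{t-1}{d-1}\le\lambda\), then \eqref{eq:kappa} gives \(\kappa_k\ge1-1/d\) for all \(k\le t\) by induction. This proves \(p_t\ge\gamma t^{1-d}\).

Now let \(p<p_t\) and \(\delta>0\). Induction in \eqref{eq:kappa} shows that \(\kappa_k\) is nonincreasing for \(k\le t\). Whenever \(p\binom{k-1}{d-1}\ge\lambda+\delta\), it follows that
\[
 \kappa_k\le1-(\lambda+\delta)\kappa_{k-d+1}^{1-d}\le\kappa_{k-d+1}-\delta .
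\]
The ratios stay in \((0,1]\), so this can happen for only \(O(d/\delta)\) values of \(k\le t\). Therefore \(\limsup_tp_t\binom{t-1}{d-1}\le\lambda+\delta\).
\end{proof}

\subsection{Independent constraints on a tensor product}

Let \(T\) be a finite set of \emph{sites}, and designate some of its \(d\)-subsets as \emph{edges}. Take a space \(V_i\) for each site and a linear map \(\varphi_e:W_e\to\bigotimes_{i\in e}V_i\) for each edge. For \(S\subseteq T\) define a complex by
\[
 \mathcal C_j(S)=\bigoplus_{\{e_1,\ldots,e_j\}}W_{e_1}\otimes\cdots\otimes W_{e_j}\otimes
 \bigotimes_{i\in S\setminus(e_1\cup\cdots\cup e_j)}V_i .
\]
The sum runs over sets of disjoint edges in \(S\), and exchanging two edges changes the sign. The differential is the alternating sum of the maps \(\varphi_{e_1},\ldots,\varphi_{e_j}\). Write \(A(S)\) for its zeroth homology, and call it \emph{acyclic} if its other homology vanishes.

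For \(i\in S\), the terms that leave \(i\) uncovered form the subcomplex \(V_i\otimes\mathcal C(S\setminus i)\). The quotient is \(\bigoplus_{e\ni i}W_e\otimes\mathcal C(S\setminus e)\), shifted by one. Suppose that the complexes of all subsets of \(S\setminus i\) are acyclic. The long exact sequence then shows that \(\mathcal C(S)\) is acyclic exactly when the induced map
\begin{equation}\label{eq:cone}
 \phi_i:\bigoplus_{i\in e\subseteq S}W_e\otimes A(S\setminus e)\longrightarrow V_i\otimes A(S\setminus i)
\end{equation}
is injective. Its cokernel is \(A(S)\).

The next lemma follows the induction of \cite{hlsz}, which concerns the dimension of \(A(S)\). We track acyclicity and keep the site dimension linear in the number of sites.

\begin{lemma}\label{lem:tensor}
Let \(|T|\le t\), \(\dim V_i=N_0+4t\) and \(\dim W_e=\mu=(d-1)!\,r\), where \(N_0\) and \(r\) are positive integers. If \(p=\mu/N_0^d<p_t\), then for general maps \(\varphi_e\) every \(\mathcal C(S)\) is acyclic.
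\end{lemma}
\begin{proof}
Evaluate the ratios \(\kappa_k\) at this \(p\), and put \(a_k=\lceil N_0\kappa_k\rceil+2t\). For each site let \(U_{i,k}\subset V_i\) be spanned by the first \(a_k\) basis vectors. We prove by induction on \(k=|S|\) that, for general maps, \(\mathcal C(S)\) is acyclic and
\begin{equation}\label{eq:free}
 U_{i,k}\otimes A(S\setminus i)\longrightarrow A(S)\quad\text{is injective for each }i\in S .
\end{equation}
This is clear for \(k<d\). Let \(k\ge d\), fix \(i\in S\), and fix general maps on the edges that avoid \(i\). It suffices to show that \(\phi_i\) remains injective after \(V_i\) is replaced by \(V_i/U_{i,k}\). By \eqref{eq:cone} this says that a certain complex is acyclic, which is an open condition on all the maps. So we need only one choice for the edges through \(i\).

Define \(\beta(0,h)=r\) and \(\beta(j,h)=h\lceil\beta(j-1,h-1)/a_h\rceil\) for \(1\le j\le h<k\). We claim the following for every \(S'\subseteq S\setminus i\) of size \(h\ge j\). There are maps \(\C^r\to\C^{\beta(j,h)}\otimes V_{i_1}\otimes\cdots\otimes V_{i_j}\), one for each ordered tuple \(\sigma=(i_1,\ldots,i_j)\) of distinct sites in \(S'\), that together induce an injection
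\[
 \bigoplus_\sigma\C^r\otimes A(S'\setminus\sigma)\longrightarrow\C^{\beta(j,h)}\otimes A(S').
\]
For \(j=0\) take the identity. For \(j\ge1\), group the tuples by their first site \(i_1\). The claim for \(j-1\) embeds each group in \(\beta(j-1,h-1)\) copies of \(A(S'\setminus i_1)\). By \eqref{eq:free} for \(S'\), multiplication by the basis of \(U_{i_1,h}\) embeds \(a_h\) such copies in one copy of \(A(S')\). Giving the \(h\) groups separate copies of \(A(S')\) proves the claim.

Since \(h/a_h\le1/2\), the rounding errors sum to at most \(2t\). Thus \eqref{eq:kappa} gives
\[
 \beta(d-1,k-1)\le r\prod_{j=1}^{d-1}\frac{k-j}{a_{k-j}}+2t
 \le\frac{\mu\binom{k-1}{d-1}}{N_0^{d-1}\kappa_{k-1}\cdots\kappa_{k-d+1}}+2t
 =N_0(1-\kappa_k)+2t .
\]
The left side is an integer, so it is at most \(\dim V_i-a_k\). Identify \(\C^{\beta(d-1,k-1)}\) with a subspace of a complement of \(U_{i,k}\). For each edge \(e\ni i\), split \(W_e\) into \((d-1)!\) copies of \(\C^r\), one for each ordering of \(e\setminus i\). The claim with \(S'=S\setminus i\) now supplies the required maps. Tuples that do not come from edges are omitted, which preserves injectivity.
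\end{proof}

\subsection{Reusing one family of forms}

Write \(\C[u]_{<J}\) for the polynomials of degree less than \(J\), and let \(J>t\).

\begin{lemma}\label{lem:labels}
Suppose that each \(\varphi_e\) is a polynomial in variables \((u_i)_{i\in e}\), of degree less than \(t\) in each. Suppose also that all the complexes \(\mathcal C(S)\) are acyclic at one point \(u=\zeta\). Replace \(V_i\) by \(V_i\otimes\C[u_i]_{<J}\), replace \(W_e\) by \(W_e\otimes\bigotimes_{i\in e}\C[u_i]_{<J-t}\), and let \(\varphi_e\) act by multiplication. Then all the new complexes are acyclic.
\end{lemma}
\begin{proof}
Make the replacement one site at a time, keeping \(u_i=\zeta_i\) at the sites not yet treated. Suppose that all the complexes are acyclic just before site \(i\) is treated. Those of sets avoiding \(i\) do not change. For \(S\ni i\), write the old map \eqref{eq:cone} as \(\phi_i(\zeta_i):E\to F\). It is the value of a matrix polynomial \(\phi_i(u_i)\), and the new map is
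\[
 E\otimes\C[u_i]_{<J-t}\xrightarrow{\ \phi_i(u_i)\ }F\otimes\C[u_i]_{<J}.
\]
Since \(\phi_i(\zeta_i)\) is injective, \(\phi_i(u_i)\) has full column rank over \(\C(u_i)\). So the new map is injective too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let \(L\) be a large integer, and put \(J=Lt\) and \(N=\lfloor(n-1)/(LJ)\rfloor\). Choose \(L\) disjoint groups of \(NJ\) variables, and identify the span of each group with \(\C^N\otimes\C[u]_{<J}\). At least one variable is unused. Let \(\mu\) be the largest multiple of \((d-1)!\) not exceeding \((1-\varepsilon/2)p_t(N-4t)^d\).

For each set \(I\) of \(d\) groups, take \(\mu(J-t)^d\) general forms that are linear in each group of \(I\). We view them as a linear map from \(W_I=\C^\mu\otimes\C[u]_{<J-t}^{\otimes d}\) to the tensor product of those groups. Choose \(L\) large and then \(C\) large, both in terms of \(d\) and \(\varepsilon\). Then \(N/t\) is large, and so is \(p_tN^d\ge\gamma(N/t)^{d-1}N\). The total number of forms therefore satisfies
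\[
 \binom Ld\mu(J-t)^d\ge(1-\varepsilon)p_t\,\frac{n^d}{d!}\ge m .
\]

The Koszul complex of these forms is graded by the degrees in the \(L\) groups. Fix a multidegree \((\tau_1,\ldots,\tau_L)\) of total at most \(t\). Make a set \(T\) with \(\tau_l\) sites for group \(l\), and let the edges be the \(d\)-sets of sites from distinct groups. Give each site the span of its group, and give each edge the map attached to its set of groups.

The product of the symmetric groups on the \(\tau_l\) sites acts on \(\mathcal C(T)\). Taking coinvariants symmetrizes the uncovered sites in each group and antisymmetrizes the edges with the same set of groups. The result is exactly the Koszul complex in multidegree \((\tau_1,\ldots,\tau_L)\). Coinvariants are exact in characteristic zero. It therefore suffices to make \(\mathcal C(T)\) acyclic for one choice of the forms, and that choice may depend on the multidegree.

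Give the sites distinct numbers \(\zeta_i\). Lemma~\ref{lem:tensor}, with \(N_0=N-4t\), provides maps \(\psi_e:\C^\mu\to(\C^N)^{\otimes d}\) for which all the complexes are acyclic. For a fixed \(I\), the points \((\zeta_i)_{i\in e}\) of the edges on \(I\) form a grid with at most \(t\) values in each coordinate. Lagrange interpolation gives one matrix polynomial \(\varphi_I\), of degree less than \(t\) in each variable, that takes the value \(\psi_e\) at every such point. Let the forms on \(I\) be multiplication by \(\varphi_I\). Lemma~\ref{lem:labels} shows that \(\mathcal C(T)\) is acyclic.

Thus the general multilinear forms are regular through degree \(t\), and so are any \(m\) of them. An unused variable shows that \(\chi_t>0\). Openness completes the proof.
\end{proof}

\subsection{Vanishing above the threshold}

We use the following case of Green's hyperplane restriction theorem \cite{green}. If a graded quotient \(A\) of \(R\) has \(\dim A_t\le\binom{k+t-1}{t}\), with \(k,t\ge1\), then \(\dim(A/\ell A)_t\le\binom{k+t-2}{t}\) for a general linear form \(\ell\).

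\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
First fix \(t\) and let \(n\to\infty\). Choose \(\theta>0\) with \(d\theta<\varepsilon p_t\), and choose \(0<p<p_t\) with \(Z_t(p)<\theta^t\). Take \(m_0=\lfloor pn^d/d!\rfloor\) general forms. By part (i), their quotient has dimension
\[
 \sum_j(-1)^j\binom{m_0}{j}\binom{n+t-dj-1}{t-dj}=(Z_t(p)+o(1))\,\frac{n^t}{t!}
\]
in degree \(t\). For large \(n\) this is at most \(\binom{k+t-1}{t}\), where \(k=\lceil\theta n\rceil\). Green's theorem, applied \(k\) times, gives \(k\) linear forms that kill the quotient in degree \(t\). Since \(t\ge d\), their products with the monomials of degree \(d-1\) do the same. We have used at most
\[
 m_0+k\binom{n+d-2}{d-1}=(p+d\theta+o(1))\,\frac{n^d}{d!}
\]
forms of degree \(d\), which is at most \(m\) for large \(n\). This proves (ii) for any bounded range of \(t\).

For large \(t\), fix a small \(\delta>0\). By Lemma~\ref{lem:roots} there is \(t_0\) with \(p_{t_0}\le(1+\delta)\gamma(t_0-1)^{1-d}\). Split the variables as evenly as possible into \(g=\lfloor(t-1)/(t_0-1)\rfloor\) groups. If \(C\) is large, each group is large enough for the case just proved. Thus at most \((1+\delta)p_{t_0}(n/g)^d/d!\) forms in each group generate all of its forms of degree \(t_0\).

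Since \(t>g(t_0-1)\), every monomial of degree \(t\) has degree at least \(t_0\) in some group. So the quotient vanishes in degree \(t\). The total number of forms is at most
\[
 (1+\delta)^2\gamma\,\bigl(g(t_0-1)\bigr)^{1-d}\,\frac{n^d}{d!}.
\]
Now \(g(t_0-1)\ge t-t_0\) and \(p_t\ge\gamma t^{1-d}\). For \(\delta\) small and \(t\) large in terms of \(d\) and \(\varepsilon\), this number is at most \((1+\varepsilon)p_tn^d/d!\le m\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
The set \(P\) lies in finitely many intervals \([(1+\varepsilon)p_{t+1},(1-\varepsilon)p_t]\), for some \(\varepsilon>0\). If \(\rho\) lies in one of them and \(n\) is large, Theorem~\ref{thm:sharp} gives \(\dim A_k=\chi_k>0\) for \(k\le t\), and \(A_{t+1}=0\). It remains to check that \(\chi_{t+1}\le0\).

Adding \(f_a\) lowers the dimension in degree \(t+1\) by at most the dimension of \(R/(f_1,\ldots,f_{a-1})\) in degree \(t+1-d\). By regularity through degree \(t\), these lower-degree dimensions have their predicted values. Summing over \(a\) gives \(\chi_{t+1}\le\dim A_{t+1}=0\). So the Hilbert function is the conjectured one.

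The values \(\rho\) for \(1\le m\le\binom{n+d-1}{d}\) become uniformly distributed in \([0,1]\). Since \(p_t\to0\), we can take \(P\) to be a finite union of intervals of total length arbitrarily close to one.
\end{proof}

\end{document}
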